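# A short proof of the Orlin–Gong bound for maximum flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlin and Gong gave a strongly polynomial maximum flow algorithm with running time $O(kn^2+nm\log_k n)$, where $k$ is a free parameter. We prove the same bound with a simpler algorithm, whose analysis consists of four elementary lemmas. The algorithm contracts nothing, never lowers a label, and uses only arrays and lists.

## 1. Introduction

Consider a directed network with $n\ge4$ nodes, $m\ge n$ arcs, a source $s$, a sink $t$ and nonnegative real capacities.

**Theorem.** *For every integer $k\ge2$, a deterministic strongly polynomial algorithm finds a maximum flow in $O(kn^2+nm\log_k n)$ time. For a suitable $k$ this is*
$$O\!\left(\frac{nm\log n}{\log\log n+\log(m/n)}\right).$$

**Previous results.** This bound is the main theorem of Orlin and Gong [13]. It improves on the $O(nm\log_\beta n)$ bound of King, Rao and Tarjan [10], where $\beta=2+m/(n\log n)$.

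The best known strongly polynomial bound is $O(nm)$. It comes from combining [10] with Orlin's $O(nm+m^{31/16}\log^2n)$ algorithm [12]. Dadush, Orlin, Sidford and Végh [6] obtain $O(nm+m^{3/2+o(1)})$; see [9] for a recent overview. The $O(nm)$ bound implies the theorem, but its proofs need dynamic trees, incremental transitive closure and a fast weakly polynomial flow algorithm.

To my knowledge, [13] is the only earlier proof that avoids these tools. It contracts and later expands cycles, distinguishes three types of nodes, and uses a five-case push rule. It also maintains a dynamic "flow-return forest" with reserves and delayed deliveries.

**What is new.** The bound is that of [13]. The algorithm and its proof are new, and they rest on three simplifications.

1. Each node remembers where it last sent excess. These pointers automatically form a forest along which small deficits can be repaid without invalidating the labels. This replaces the flow-return forest and its existence lemma.
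2. Deficits are repaid all at once. Repayment spoils integrality on a few paths, and one unit of excess repairs a whole path when it first touches it. No reserves or waiting periods are needed.
3. Excess moves in batches of $k$ units under the plain highest-label rule. One short potential argument replaces the separate treatments of large and medium pushes.

**Borrowed ideas.** Push–relabel is due to Goldberg and Tarjan [8]. Scaling by a factor $k$, and the potential adapted in Lemma 4, come from Ahuja, Orlin and Tarjan [2]. Capacity is introduced gradually, as in [4, 7]. Abundant arcs, gathering at a representative node and jumps in scale come from Orlin's minimum cost flow algorithm [11; 1, §10.7]. Lemma 2 adapts the contraction lemma of [12, 13]. Tolerating small deficits and repaying them along a forest is the idea of [13]. Our pointers resemble strongly feasible trees [5] and the last-exit tree of a walk [3].

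The proof assumes only the max-flow min-cut theorem and the decomposition of a flow into paths and cycles in $O(nm)$ time [1].

## 2. The state of the algorithm

Call $s$ and $t$ *terminals* and the other nodes *inner*. As usual, we may assume that there are no loops or parallel arcs, and that the capacities $u(v,w)$ are finite and not all zero. Absent arcs have capacity zero. We may also assume $k\le n$, since the case $k=n$ implies the bound for larger $k$.

Let $K=k^Q$ be the least power of $k$ with $K\ge n^4$. Thus $Q=O(\log_k n)$. Write $\lfloor a\rfloor_\delta=\delta\lfloor a/\delta\rfloor$.

The algorithm has a scale $\Delta$, initially $n\sum u(v,w)$. We begin by increasing $u(v,s)$ and $u(t,v)$ by $K\Delta$ for every inner $v$. This changes the capacity of no $s$–$t$ cut. To recover a maximum flow of the original network at the end, we decompose the flow into simple $s$–$t$ paths and cycles and discard the cycles.

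An *edge* is a pair $\{v,w\}$ with $u(v,w)+u(w,v)>0$. It has two *arcs*, $vw$ and $wv$. There are $O(m)$ edges, and the nodes and edges together number at most $n^2$.

The residual capacities of a flow divide $u(v,w)+u(w,v)$ between the two arcs of an edge. We build this division gradually. We maintain numbers $r(v,w)\ge0$ and define the *slack* of an edge and the *surplus* of an inner node by
$$h(vw)=u(v,w)+u(w,v)-r(v,w)-r(w,v),\qquad x(v)=\sum_w\bigl(r(v,w)-u(v,w)\bigr).$$
Two operations change $r$.

- *Releasing* an amount $a\le h(vw)$ to the arc $vw$ adds $a$ to $r(v,w)$, and hence to $x(v)$.
- *Sending* $a$ over $vw$ subtracts $a$ from $r(v,w)$ and adds it to $r(w,v)$. This moves surplus $a$ from $v$ to $w$.

Each node has an integer label $d(v)\ge0$, and each inner node has a pointer $\pi(v)$ to a neighbour. The pointer is *good* if
$$r(\pi(v),v)>0\quad\text{and}\quad d(v)\le d(\pi(v))+1.$$
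An arc $vw$ is *admissible* if $r(v,w)>0$ and $d(v)=d(w)+1$.

The algorithm works in rounds. Between rounds the following hold.

- **(A)** $d(s)=n$, $d(t)=0$, and $d(v)\le d(w)+1$ whenever $r(v,w)>0$.
- **(B)** All pointers are good, and they lead from every inner node to a terminal.
- **(C)** Every $r(v,w)$ is a multiple of $\Delta$ or is at least $K\Delta$.
- **(D)** Every slack lies in $[0,\Delta)$, and every surplus lies in $[-\Delta/n,\ \Delta-\Delta/n)$.

Initially $r(v,s)=r(t,v)=K\Delta$, $d(v)=0$ and $\pi(v)=t$ for inner $v$, and $r=0$ on all other arcs. Then (A)–(D) hold.

Suppose that all slacks and surpluses are zero. Then $u-r$ is a flow, written in antisymmetric form, with residual capacities $r$. By (A) it has no augmenting path, so it is maximum.

## 3. The algorithm

A round divides the scale by $K$, one base-$k$ digit at a time.

**Step 0 (set the scale).** Let $\mu$ be the largest of all the numbers $h(vw)$ and $|x(v)|$. If $\mu=0$, stop. If $nK\mu\le\Delta$, set $\Delta:=n\mu$. Put $\varepsilon=\Delta/K$.

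For this round, an arc is *abundant* if it now has $r\ge K\Delta$. The *clusters* are the connected components, possibly single nodes, formed by the edges with two abundant arcs. At any moment of the round, the *excess* of an inner node is its rounded surplus
$$e(v)=\lfloor x(v)+\varepsilon/n\rfloor_\varepsilon .$$
The offset $\varepsilon/n$ makes a tiny surplus of either sign round to zero.

**Step 1 (gather).** On each edge with an abundant arc, release all remaining slack to such an arc. In each cluster choose a *root*, a terminal if possible. Move the surplus of every other inner node of the cluster, whether positive or negative, to the root. Do this along a spanning tree of edges with two abundant arcs.

Call an inner node *busy* if now $|x(v)|>\varepsilon/n$. Busy nodes are roots, and all other inner nodes have $e(v)=0$.

**Step 2 (repay).** The arcs from $\pi(v)$ to $v$ form a forest directed away from the terminals. For each $v$ with $e(v)<0$, send $-e(v)$ to $v$ along the forest path from its terminal.

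Let $F$ be the set of arcs used in Step 2. A node is *key* if it is a terminal, is busy, or has at least two outgoing arcs in $F$. Any other node of $F$ has one incoming and one outgoing arc in $F$, and these carried the same amount. So the key nodes cut $F$ into directed paths, called *chains*, and each chain $P$ carried a single amount $\theta(P)$.

Every leaf of $F$ is busy, and distinct chains end at distinct inner key nodes. Hence if $b$ nodes are busy, there are at most $2b$ inner key nodes and at most $2b$ chains.

**Step 3 (clear).** For $\delta=\Delta/k,\ \Delta/k^2,\dots,\Delta/k^Q=\varepsilon$, run the following *phase*.

- *Top up* every edge: release $\lfloor h(vw)\rfloor_\delta$ to its arc $vw$, where the ends are named so that $d(v)\le d(w)$.
- While some inner node has $e(v)\ge\delta$, run a batch.

After the last phase, set $\Delta:=\varepsilon$ and start the next round.

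**A batch.** An inner node $v$ holds $\lfloor e(v)/\delta\rfloor$ whole units of size $\delta$. Choose $k$ units in total, or all of them if there are fewer, and call them *tokens*. A token disappears when it reaches a terminal. While tokens remain, select a node $v$ of highest label among those holding tokens, and apply the first rule that fits.

1. **Dissolve.** If $v$ lies on a chain $P$, possibly as an end, let $\alpha=\theta(P)\bmod\delta$. If $\alpha>0$, send $\alpha$ from $v$ backward along $P$ to its first node, and then send $\delta-\alpha$ from $v$ forward to its last node. Both amounts move arc by arc. In either case $P$ ceases to be a chain and the batch ends.
2. **Push.** If some arc $vw$ is admissible, send over it as many of the tokens at $v$ as $r(v,w)$ allows.
3. **Relabel.** Increase $d(v)$ by one.

Whenever a batch sends a positive amount over an arc $vw$, it sets $\pi(v):=w$.

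## 4. Correctness

**Lemma 1.** *Each round keeps $r\ge0$, maintains (A), and restores (B)–(D). An abundant arc is abundant in all later rounds, and no label exceeds $n+1$. At the end of a round, every inner node that is not a root has zero surplus.*

*Proof.* If Step 0 changes $\Delta$, every positive $r(v,w)$ is at least the old $\Delta$, hence at least $K$ times the new one. So (C) persists. So does (D), because now $\mu=\Delta/n$.

We verify (i)–(iv) below together, by induction over the remaining operations of the round.

**(i) Abundant arcs keep $r\ge\Delta$.** The arcs $vs$ are abundant from the first round on, so (A) gives $d(v)\le n+1$.

Let $W=\sum h(vw)+\sum(|x(v)|+\varepsilon/n)$, summed over edges and inner nodes just after Step 0. By (D), $W\le n^2\Delta$. Fix an arc. Step 1 sends at most $W$ over it. Step 2 sends less than $\Delta$, as computed in (ii). At most one dissolve uses the arc, and it sends less than $\Delta$.

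The excess present after Step 2, plus all excess added by top-ups, is at most $W$. During a period without relabels or dissolves, excess moves only to lower labels, so at most $W$ crosses the arc. There are at most $(n-2)(n+1)$ relabels and $n-2$ dissolves, and hence at most $n^2-3$ such periods. In total the arc loses at most
$$(n^2-2)W+2\Delta\le(K-1)\Delta .$$

**(ii) Steps 1 and 2 preserve (A) and (B).** Step 1 changes only abundant arcs, and these stay positive. It does not increase the sum of the negative parts of the surpluses, which is at most $(n-2)\Delta/n$. Since $-e(v)<-x(v)+\varepsilon$, the total sent in Step 2 is less than
$$(n-2)\Delta/n+n\varepsilon<\Delta .$$
Before Step 2, every forest arc has $r\ge\Delta$ by (B), (C) and (i). So it stays positive. Its reverse arc satisfies (A) because the pointer is good. After Step 2 all excesses are nonnegative.

**(iii) In phase $\delta$, excesses stay nonnegative and the following congruences hold modulo $\delta$.**

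- Every node that is not key has $e(v)\equiv0$.
- A non-abundant arc has $r\equiv-\theta(P)$ if it lies on a chain $P$. It has $r\equiv\theta(P)$ if its reverse lies on $P$, and $r\equiv0$ otherwise.

These congruences hold modulo $\Delta$ after Step 2. They survive a top-up and the division of the modulus by $k$.

A push starts at a node on no chain. Its arc is therefore abundant, with $r\ge\Delta\ge k\delta$, or has $r$ a positive multiple of $\delta$. So the push moves all tokens at the node or saturates the arc. It preserves the congruences.

Consider a dissolve with $\alpha>0$. By the congruences and (i), the arcs of $P$ have $r\ge\delta-\alpha$ and their reverses have $r\ge\alpha$. So the dissolve is feasible and makes no zero arc positive. Afterwards all non-abundant arcs of $P$ and of its reversal have $r\equiv0$. The node $v$ loses at most $\delta$, and exactly $\delta$ if it is not key. The only other excesses that change are at the ends of $P$, which are key, and these increase.

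**(iv) Step 3 maintains (A). Moreover, every inner node with zero excess has a good pointer, and no pointer cycle consists only of such nodes.** A top-up or push makes an arc $vw$ newly positive only if $d(v)\le d(w)$. A dissolve makes no arc newly positive. A node is relabelled only if it has no admissible arc. This proves (A).

Suppose a positive amount is sent over $vw$. Beforehand $r(v,w)>0$, so $d(v)\le d(w)+1$. Afterwards $r(w,v)>0$. Hence the new pointer $\pi(v)=w$ is good. The only pointer that can be spoiled is that of $w$, and any new cycle of zero-excess nodes would contain $v$ and therefore $w$. But $w$ is a terminal or now has positive excess.

Relabelling $v$ can spoil only the pointer of $v$, which has positive excess. A top-up spoils no pointer and lowers no excess. This proves (iv).

At the end of the last phase, all slacks are below $\varepsilon$. Every excess is a multiple of $\varepsilon$ in $[0,\varepsilon)$, so it is zero. This gives (D) for the new scale, and (B) follows from (iv).

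Steps 2 and 3 release and send only multiples of $\varepsilon$. So non-abundant arcs end with $r$ a multiple of $\varepsilon$, while abundant arcs end with $r\ge\Delta=K\varepsilon$. This gives (C) and the persistence of abundance. Finally, an inner node that is not a root has $x=0$ after Step 1. Its surplus remains a multiple of $\varepsilon$, so it ends with $x=e=0$. ∎

## 5. Few nodes are busy

Index the rounds that get past Step 0, and let $\Delta_i,\varepsilon_i$ be the values set in Step 0 of round $i$. Thus $\Delta_{i+1}\le\varepsilon_i=\Delta_i/K$.

An edge has an *event* in a round if it is topped up by a positive amount, or if one of its arcs is abundant for the first time. Its slack changes only in such rounds. Let
$$p_i=1+(\text{number of edges with an event in round }i)+(\text{number of busy nodes in round }i).$$

**Lemma 2.** *$\sum_i p_i=O(m)$. In particular, there are $O(m)$ rounds.*

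*Proof.* It suffices to bound the sum over any finite initial sequence of rounds.

*Events.* Suppose an edge is first topped up by a positive amount in round $i$. From then on,
$$r(v,w)+r(w,v)\ge\varepsilon_i\ge K^2\Delta_{i+3}\ge 2K\Delta_{i+3}.$$
By round $i+3$ it has an abundant arc, and Step 1 removes its slack. So each edge has positive top-ups in at most three rounds, and events in at most five.

*Busy nodes.* Let $C$ be a cluster of round $i$ with no terminal. Suppose that round $i+3$ exists and that no edge meeting $C$ has an event in rounds $i,\dots,i+3$. We show that the root of $C$ is not busy in round $i$.

Every edge $\{v,s\}$ with $v$ inner has an event in round 1. So $i>1$, and $C$ was also a cluster in round $i-1$. By Lemma 1, at most one node of $C$ enters round $i$ with nonzero surplus. Write $x(C)$ for the total surplus of $C$, and $\gamma$ for its value after Step 0 of round $i$. Then $|\gamma|<\Delta_i-\Delta_i/n$ by (D), and $\gamma$ is the surplus of the root after Step 1.

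During these rounds, $r(v,w)+r(w,v)$ is constant on every edge meeting $C$. An edge inside $C$ therefore contributes a constant to $x(C)$. An edge with exactly one end in $C$ has an arc $a$ that is not abundant in round $i$, and hence not in round $i+3$. This edge contributes a constant plus $\sigma_a r(a)$, where $\sigma_a=\pm1$. Choosing one such arc for each such edge, we find that
$$y=x(C)-\sum_a\sigma_a r(a)$$
is constant during these rounds.

Evaluating $y$ after Step 0 of round $i$ and using (C) gives $y\equiv\gamma\pmod{\Delta_i}$. Evaluating it after Step 0 of round $i+3$ gives
$$|y|\le n^2K\Delta_{i+3}\le n^2\varepsilon_i/K<\varepsilon_i/n .$$
Thus $|\gamma-y|<\Delta_i$. Hence $\gamma=y$, and the root is not busy.

Outside the last three rounds, we can therefore charge each busy node to an event on an edge meeting its cluster, at most three rounds later. An edge meets at most two clusters in a round, so each event is charged at most eight times. The last three rounds have at most $3n$ busy nodes. The total over all rounds is $O(m)$.

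*Rounds.* After Step 0 we always have $\mu>\varepsilon_i/n$. Suppose round $i$ has no event and no busy node. Its clusters are those of round $i-1$, so Lemma 1 shows that every $|x(v)|$ was at most $\varepsilon_i/n$ already before Step 1. Hence some edge has slack greater than $\varepsilon_i/n\ge\varepsilon_{i+1}$. That edge has an event in round $i+1$. So there are only $O(m)$ rounds of this kind as well. ∎

## 6. Running time

**Lemma 3.** *Each phase of round $i$ has $O(p_i)$ batches.*

*Proof.* We first show that the total excess after the top-up is $O(p_ik\delta)$. The top-up adds less than $k\delta$ for each edge with an event, so it suffices to bound the excess before it.

In the first phase, $k\delta=\Delta$ and only busy roots have excess. In Step 1, such a root collected less than $\Delta$ from each edge whose slack was released, and each such edge has an event. By Lemma 1 and (D), it also collected less than $\Delta$ from each cluster of the previous round contained in its own. (For round 1, take the previous clusters to be single nodes.) The number of these clusters is at most one plus the number of edges with an event inside its cluster. So the total is $O(p_i\Delta)$.

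In a later phase, statement (iii) for the preceding phase shows that only the $O(p_i)$ key nodes have excess. Each has less than $k\delta$.

A batch either dissolves a chain, or delivers $k\delta$ to the terminals, or delivers all remaining whole units and ends the phase. There are $O(p_i)$ chains, and no batch increases the total excess. The lemma follows. ∎

**Lemma 4.** *A batch with $R$ relabels makes at most $n+kR$ non-saturating pushes.*

*Proof.* Let $\ell$ be the smallest label at which a node has been selected so far in the batch, including the current selection. Let $\Psi$ be the sum over all tokens of $\max\{d(v)-\ell,0\}$, where $v$ is the node holding the token.

Whenever $\ell$ is set or lowered, no token lies above it, so $\Psi=0$. A relabel raises $\Psi$ by at most $k$, and no push raises it. Call a push *high* if it starts at a label greater than $\ell$. A high push lowers $\Psi$ by at least one, so there are at most $kR$ high pushes.

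Once a node has been selected, its label is at least $\ell$ for the rest of the batch. Every later push into it is therefore high. A non-saturating push leaves its node without tokens. So between two non-saturating pushes from a node there is a high push into that node. This gives the bound $n+kR$. ∎

**Proof of the theorem.** By Lemmas 2 and 3 there are $O(mQ)$ phases and batches. By Lemma 1 there are fewer than $n^2$ relabels in the whole run. Lemma 4 then bounds the number of non-saturating pushes by $O(nmQ+kn^2)$. It remains to account for the other work.

*Admissible arcs and saturating pushes.* Each inner node keeps a list containing all its admissible arcs. The list is rebuilt when the node is relabelled, and Step 2 appends the reverses of the arcs of $F$. Nothing else makes an arc admissible. Indeed, all other newly positive arcs $vw$ have $d(v)\le d(w)$, and by (A) relabelling $w$ cannot make $vw$ admissible.

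An entry is discarded when its arc is saturated or found inadmissible. Relabels create $O(nm)$ entries, and each of the $O(m)$ rounds appends at most $n$. So list operations and saturating pushes take $O(nm)$ time.

*Batches.* Choosing the tokens, marking the nodes on chains and dissolving a chain take $O(n)$ time per batch. Nodes with tokens are kept in buckets by label. The highest occupied label rises only at a relabel, and then by one. So scanning the buckets costs $O(n+R)$ in a batch with $R$ relabels.

*Slacks.* Sort the edges by initial slack once. Among edges on which nothing has yet been released, only the largest matters for $\mu$, and a top-up needs only those with slack at least $\delta$. Once released on, an edge keeps positive slack for $O(Q)$ phases, by the proof of Lemma 2. So top-ups and the computation of $\mu$ take $O(nm+mQ)$ time in total.

*Abundant arcs and clusters.* Keep a list of the positive arcs that are not yet abundant, and scan it in Step 0. By (C), an arc that survives a scan has $r\ge\Delta$. It is abundant at the next scan unless $r$ changes in between. So each visit can be charged to a change of $r$ or to an event. A spanning forest of the clusters is updated in $O(n)$ time per newly abundant arc. Using subtree sums, Steps 1 and 2 then take $O(n+p_i)$ time in round $i$.

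*Arithmetic.* The only nontrivial roundings compute the excesses of busy nodes, the top-ups and the numbers $\alpha$. There are $O(mQ)$ of them. Each has a quotient of absolute value $n^{O(1)}$, so binary search performs it in $O(\log n)$ time. Tokens can be chosen by repeated subtraction. Thus the four arithmetic operations and comparisons suffice.

For rational input, first clear denominators. In round $i$, all values of $r$ and all scales are then multiples of $K^{-i}$, and are at most $K+1$ times the initial $\Delta$. So all numbers have polynomial length.

The algorithm therefore stops after $O(kn^2+nmQ)=O(kn^2+nm\log_k n)$ time. By Section 2 it yields a maximum flow.

Finally, take $k=\lceil m/n+\sqrt{\log n}\,\rceil$. Then $\log k=\Theta(\log\log n+\log(m/n))$ and $\log_k n=\Omega(1)$. If $m/n\ge\sqrt{\log n}$, then $kn^2=O(nm)$. Otherwise $k=O(\sqrt{\log n})=O(\log_k n)$. In both cases $kn^2=O(nm\log_k n)$, which gives the second bound. ∎
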